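\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{setup}{Setup}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
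\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Long gaps in self-extensions]{Long gaps in self-extensions over Gorenstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a complete intersection, two consecutive vanishing self-extensions force a maximal Cohen--Macaulay module to be free. Recent counterexamples to a conjecture of Huneke and Wiegand show that, over a one-dimensional Gorenstein domain, vanishing of the first self-extension does not. We prove that no fixed number of consecutive vanishings does. For every even $p\geq 6$ we construct a one-dimensional Gorenstein local domain $R$ and a nonfree torsion-free module $M$ such that, for $i\geq 1$, the module $\Ext^i_R(M,M)$ vanishes exactly when $i\not\equiv -1,0,1\pmod p$. In particular $\Tor_i^R(M,M^*)=0$ for $1\leq i\leq p-3$, although $M\otimes_RM^*$ has torsion. Arbitrarily long gaps also occur over Artinian Gorenstein rings with $\fm^6=0$.
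\end{abstract}

\maketitle

\section{Introduction}

In this paper rings are commutative and Noetherian, and modules are finitely generated. For a module $M$ over a local ring $(R,\fm)$ we set $M^*=\Hom_R(M,R)$, and we write $\Omega^iM$ for the $i$th syzygy of $M$.

Since the work of Auslander \cite{Au} and of Huneke and Wiegand \cite{HW}, a central problem on tensor products has been to decide when a small amount of depth or vanishing forces all higher Tor modules to vanish. Celikbas and Sadeghi \cite[2.2]{CS} obtained the following criterion over a complete intersection of codimension $c$ and dimension $d$. Suppose $M$, $N$ and $M\otimes_RN$ are maximal Cohen--Macaulay, and $\Tor^R_i(M,N)$ has finite length for $i\gg 0$. If $\Tor^R_i(M,N)=0$ for $1\leq i\leq c-d+1$, then it vanishes for all $i\geq 1$. Much of the interest in such criteria comes from the pair $(M,M^*)$, which is the subject of two well-known conjectures.

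\begin{conj}[Huneke and Wiegand \cite{HW}]\label{hw}
A torsion-free module $M$ over a one-dimensional Gorenstein local domain $R$ is free if $M\otimes_RM^*$ is torsion-free; equivalently, if $\Ext^1_R(M,M)=0$.
\end{conj}

\begin{conj}[Auslander and Reiten \cite{AR}, Gorenstein case]\label{ar}
A maximal Cohen--Macaulay module $M$ over a Gorenstein local ring $R$ is free if $\Ext^i_R(M,M)=0$ for all $i\geq 1$.
\end{conj}

Conjecture \ref{hw} was disproved in 2026 by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}; the latter authors point out that $\Ext^2_R(M,M)\neq 0$ in their example. B\"ohmler and Marczinzik \cite{BM} found a nonfree module with $\Ext^1_R(M,M)=\Ext^2_R(M,M)=0$ over an Artinian Gorenstein ring. The analogue of Conjecture \ref{ar} for noncommutative Artin algebras is false \cite{OA}. On the positive side, Lyle \cite{Ly} proved Conjecture \ref{ar} for graded modules over reduced positively graded algebras. Over a complete intersection, the vanishing of one self-extension of positive even degree already implies finite projective dimension \cite[4.2]{AB}. This suggests a question that lies between the two conjectures.

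\begin{ques}\label{q}
Is there an integer $n$ such that, over every one-dimensional Gorenstein local domain $R$, a torsion-free module $M$ is free as soon as $\Ext^i_R(M,M)=0$ for $n$ consecutive positive values of $i$?
\end{ques}

For complete intersections $n=2$ works. We know of no earlier example of a nonfree maximal Cohen--Macaulay module, over a commutative Gorenstein local ring of dimension at most one, with even three consecutive vanishing self-extensions. We answer Question \ref{q} in the negative:

\begin{thm}\label{intro}
For every $n$ there are a one-dimensional Gorenstein local domain $R$ and a nonfree torsion-free $R$-module $M$ such that
\[
\Ext^i_R(M,M)=0 \ \text{ for } 2\leq i\leq n,\qquad \Tor_i^R(M,M^*)=0\ \text{ for } 1\leq i\leq n.
\]
\end{thm}

The theorem does not disprove Conjecture \ref{ar}, since our modules are periodic and have $\Ext^1_R(M,M)\neq 0$. It does not decide Conjecture \ref{hw} for complete intersections. Moreover the ring, and its codimension, depend on $n$.

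Several earlier ideas enter the proof. Modules of arbitrary period over commutative local rings were constructed by Gasharov and Peeva \cite{GP}. Jorgensen and \c{S}ega \cite{JS} used such parameter-dependent resolutions to produce unexpected vanishing of $\Ext_R(M,N)$ for two \emph{different} modules. For self-extensions, the model is Schulz's example over a noncommutative quantum exterior algebra \cite{Sc}. Our module comes from a tensor product of two periodic complexes, formed in the way one tensors matrix factorizations \cite{Yo}. The periodicity acts on the self-extensions of each factor, and only the eigenvalues common to both factors contribute to the product. The main work is to construct factors whose eigenvalues can be moved. For that we use a rank-increasing argument modelled on those for noncommutative rank \cite{IQS}.

In section 2 we state the main result and derive its consequences. Sections 3 and 4 contain the preparation, and section 5 contains the proof.

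\section{Statement of the main result and corollaries}

A complex $T$ of finitely generated free $R$-modules is \emph{totally acyclic} if $T$ and $T^*$ are exact. For $M=\coker(T_1\to T_0)$, the \emph{Tate cohomology} is $\tExt{}^i_R(M,N)=\HH^i\Hom_R(T,N)$, where $i\in\ZZ$. Every maximal Cohen--Macaulay module over a Gorenstein local ring arises from such a complex.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field and let $p\geq 6$ be even. There are a one-dimensional Gorenstein local domain $(R,\fm)$, essentially of finite type over $k$, and a torsion-free $R$-module $M$ of rank $8p$ with $\Omega^pM\cong M$, such that for all $i\in\ZZ$
\[
\tExt{}^i_R(M,M)\neq 0\iff i\equiv -1,0,1 \pmod p .
\]
Moreover, there is a nonzerodivisor $t$ in the maximal ideal of the completion $\widehat R$ with $\fm^6\widehat R\subseteq t\widehat R$.
\end{thm}

We translate this into ordinary Ext and Tor as follows.

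\begin{chunk}\label{tate}
Let $T$ and $M$ be as in the first paragraph of this section. Then $T_{\geq 0}$ resolves $M$, and $\cdots\to T_{-2}^*\to T_{-1}^*$ resolves $M^*$. Hence, for $i\geq 1$,
\[
\Ext^i_R(M,M)\cong\tExt{}^i_R(M,M),\qquad \Tor_i^R(M,M^*)\cong\tExt{}^{-i-1}_R(M,M).
\]
For $j\geq 0$, the module $M\otimes_R\Omega^jM^*$ is, up to copies of $M$, the cokernel of the map $\Hom_R(T_{-j-2},M)\to\Hom_R(T_{-j-1},M)$. The kernel of the induced map from this cokernel to $\Hom_R(T_{-j},M)$ is $\tExt{}^{-j-1}_R(M,M)$. If $R$ is reduced of dimension one, this kernel has finite length, so it is the torsion submodule of $M\otimes_R\Omega^jM^*$.
\end{chunk}

The first corollary contains Theorem \ref{intro}.

\begin{cor}\label{tensor}
Let $R$ and $M$ be as in Theorem \ref{main}, and set $N=\Omega^1M^*$.
\begin{enumerate}[\rm(i)]
\item $M$ is not free, and $\Ext^i_R(M,M)=0$ for $2\leq i\leq p-2$.
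\item $\Tor_i^R(M,M^*)=0$ for $1\leq i\leq p-3$, but $M\otimes_RM^*$ has depth zero.
\item $M$, $N$ and $M\otimes_RN$ are maximal Cohen--Macaulay and $\Tor^R_i(M,N)=0$ for $1\leq i\leq p-4$, but $\Tor^R_{p-3}(M,N)\neq 0$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with \ref{tate}, and use $\Tor_i^R(M,N)\cong\Tor^R_{i+1}(M,M^*)$ for $i\geq1$.
\end{proof}

By part (iii), the criterion of Celikbas and Sadeghi has no analogue for Gorenstein domains in which the number of vanishing Tor modules is independent of the ring. Long gaps occur in every Krull dimension:

\begin{cor}\label{dim}
Let $p\geq 6$ be even.
\begin{enumerate}[\rm(i)]
\item There are an Artinian Gorenstein local ring $(S,\mathfrak n)$ with $\mathfrak n^6=0$ and an $S$-module $L$ such that, for $i\geq 1$, one has $\Ext^i_S(L,L)\neq 0$ exactly when $i\equiv -2,-1,0,1\pmod p$.
\item For each $d\geq 1$ there are a Gorenstein local domain $S$ of dimension $d$ and a nonfree maximal Cohen--Macaulay $S$-module $L$ with $\Ext^i_S(L,L)=0$ for $2\leq i\leq p-2$.
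\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $S=\widehat R/t\widehat R$ and $L=\widehat M/t\widehat M$. The modules $E^i=\Ext^i_{\widehat R}(\widehat M,\widehat M)$ have finite length for $i\geq1$, and there are exact sequences
\[
0\to E^i/tE^i\to\Ext^i_S(L,L)\to(0:_{E^{i+1}}t)\to 0 .
\]
For (ii), adjoin $d-1$ variables to $R$ and localize.
\end{proof}

\section{Periodic complexes}

\begin{setup}
From now on $k$ is algebraically closed, $p\geq 6$ is even, and $\Lambda=k[\![t]\!]$. An \emph{order} is a local $\Lambda$-subalgebra of $\Lambda^I$, for a finite set $I$, which contains $t^c\Lambda^I$ for some $c$. Thus an order is complete, reduced, one-dimensional, and free over $\Lambda$.
\end{setup}

\begin{chunk}\label{per}
A \emph{periodic complex} over an order $A$ is a $\ZZ/p$-graded free $A$-module $F$ of finite rank, with a differential $d$ of degree $-1$. Unfolding it gives an ordinary complex $\widetilde F$. If $\widetilde F$ is totally acyclic, we say that $F$ is, and we set
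\[
E^n(F)=\tExt{}^n_A(M,M),\qquad\text{where } M=\coker(F_1\to F_0).
\]
These modules are $p$-periodic in $n$. They are finite dimensional over $k$, because $A[1/t]$ is a product of fields.

For $\zeta\in k^\times$, let $\End_\zeta(F)$ be the $\ZZ/p$-graded complex with $\bigoplus_i\Hom_A(F_i,F_{i-m})$ in cohomological degree $m$, and with differential
\[
\partial f=\zeta\, d f-(-1)^m f d .
\]
Signs make sense since $p$ is even. This is the complex of homomorphisms from $(F,d)$ to $(F,\zeta d)$. We denote its cohomology by $\HH^m_\zeta(F)$.
\end{chunk}

\begin{lem}\label{eig}
Let $F$ be a totally acyclic periodic complex over an order $A$.
\begin{enumerate}[\rm(i)]
\item Each $\HH^n_\zeta(F)$ has finite length, and $\HH_\zeta(F)=0$ for all but finitely many $\zeta$.
\item If $E^n(F)\neq 0$, then $\HH^n_\zeta(F)\neq 0\neq\HH^{n+1}_\zeta(F)$ for some $\zeta$.
\item If $\HH^n_\zeta(F)\neq 0$, then $E^{n-1}(F)\neq 0$ or $E^n(F)\neq 0$.
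\item If $F\neq 0$ and $d(F)\subseteq\fm_AF$, then $E^0(F)$, $\HH^0_1(F)$ and $\HH^1_1(F)$ are nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C=\Hom_A(\widetilde F,\widetilde F)$, so that $C^m=\prod_{i\in\ZZ}\Hom_A(F_i,F_{i-m})$. The functor $\Hom_A(\widetilde F,-)$ takes exact bounded below complexes to exact complexes. As $F^*$ is exact, it also takes bounded above complexes of finitely generated free modules to exact complexes. So the maps $\widetilde F\to\widetilde F_{\geq 0}\to M$ identify $\HH^n(C)$ with $E^n(F)$.

The formula $\sigma(f)_i=f_{i+p}$ defines an automorphism of $C$. For $\zeta\in k^\times$ the map $\sigma-\zeta^p$ is surjective, since the equations $f_{i+p}-\zeta^pf_i=g_i$ can be solved recursively in both directions. Its kernel is the unfolding of $\End_\zeta(F)$: to an element $g\in\End_\zeta(F)$ of degree $m$ corresponds the family $f_i=\zeta^{i-m}g_i$. We obtain exact sequences
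\[
0\to\coker\big(\sigma-\zeta^p\mid E^{n-1}(F)\big)\to\HH^n_\zeta(F)\to\ker\big(\sigma-\zeta^p\mid E^n(F)\big)\to 0 .
\]
An automorphism of a nonzero finite dimensional $k$-vector space has finitely many eigenvalues, and at least one. This gives (i), (ii) and (iii). In (iv) the identity of $\widetilde F$ is not null-homotopic, and it is fixed by $\sigma$.
\end{proof}

\begin{chunk}\label{kun}
Let $F'$ and $F''$ be totally acyclic periodic complexes over orders $P'$ and $P''$. Then $A=P'\otimes_\Lambda P''$ is an order, and the $\ZZ/p$-graded tensor product $F=F'\otimes_\Lambda F''$ is a periodic complex over $A$. An exact complex of free $\Lambda$-modules is contractible, so $F$ and $F^*\cong F'^*\otimes_\Lambda F''^*$ are exact. Since $(F,\zeta d)=(F',\zeta d')\otimes_\Lambda(F'',\zeta d'')$, we have
\[
\End_\zeta(F)\cong\End_\zeta(F')\otimes_\Lambda\End_\zeta(F'').
\]
The K\"unneth formula over $\Lambda$ therefore gives exact sequences, with indices in $\ZZ/p$,
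\[
0\to\bigoplus_{a+b=n}\HH^a_\zeta(F')\otimes_\Lambda\HH^b_\zeta(F'')\to\HH^n_\zeta(F)\to\bigoplus_{a+b=n+1}\Tor_1^\Lambda\big(\HH^a_\zeta(F'),\HH^b_\zeta(F'')\big)\to 0 .
\]
\end{chunk}

\section{Configurations of exact complexes}

This section is linear algebra. Its goal is Proposition \ref{generic}, which will supply the two factors in \ref{kun}.

\begin{chunk}\label{X}
Let $V=\bigoplus_{i\in\ZZ/p}V_i$ with $V_i=k^4$, and let $\EE=\bigoplus_i\Hom_k(V_i,V_{i-1})$. Let $D_i$ be the $4\times 4$ matrix of coordinate functions on the $i$th summand of $\EE$. We call its entries the variables of \emph{color} $i$.

Let $\cX\subseteq\EE$ be the set of those $x$ with $x^2=0$ whose components all have rank two. For $x\in\cX$, the complex $(V,x)$ is a direct sum of complexes $k\xrightarrow{\cong}k$, two in each pair of adjacent degrees. In particular it is contractible and isomorphic to its shift. Also $\cX$ is a single orbit of $G=\prod_i\GL(V_i)$, so it is irreducible. It spans $\EE$, and it is stable under scaling each component.

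Set $C^m=\bigoplus_i\Hom_k(V_i,V_{i-m})$. A \emph{test} is one of the following families of linear maps $\delta(x)\colon H\to H'$, which depend linearly on $x\in\EE$:
\begin{enumerate}
\item[$(A_i)$] the map $x\colon V_i\to V_{i-1}$;
\item[$(B_i)$] the transposed map $V_i^*\to V_{i+1}^*$;
\item[$(C_{m,\zeta})$] the map $C^m\to C^{m+1}$, $f\mapsto\zeta xf-(-1)^mfx$, where $m\neq 0$ in $\ZZ/p$ and $\zeta\in k^\times$.
\end{enumerate}
For a given test we write $h=\dim H$ and $K_x=\ker\delta(x)$. For $x\in\cX$, the map $\delta(x)$ is a differential in an exact complex that is isomorphic to its shift, so $\dim K_x=h/2$.
\end{chunk}

\begin{lem}\label{quad}
The space $Q$ of quadratic forms on $\EE$ that vanish on $\cX$ is spanned by the entries of the matrices $D_iD_{i+1}$.
\end{lem}

\begin{proof}
These entries lie in $Q$, and $Q$ is multigraded by the colors. Scaling the summands $k\to k$ shows that the closure of $\cX$ contains every $x$ with a single nonzero component, of rank at most two. It also contains every $x$ with $x^2=0$ that has just two nonzero components, each of rank one.

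A quadratic form in one color that vanishes on the matrices of rank at most two is zero. So is a bilinear form in two nonadjacent colors that vanishes on all pairs of rank one matrices. For the colors $i$ and $i+1$, the form vanishes on the pairs $(a\otimes\varphi,\,v\otimes\psi)$ with $\varphi(v)=0$. The tensors $\varphi\otimes v$ with $\varphi(v)=0$ span the kernel of the trace on $V_i^*\otimes V_i$. Hence the form is a combination of entries of $D_iD_{i+1}$.
\end{proof}

The next two lemmas give the only special properties of the tests that we need.

\begin{lem}\label{lin}
For each test, the linear maps $\xi\colon\EE\to H$ with $\xi(x)\in K_x$ for all $x\in\cX$ form a space of dimension at most $h$.
\end{lem}

\begin{proof}
We regard $\xi$ as an element of $H$ whose coordinates are linear forms. The condition says that all coordinates of $\delta\xi$ lie in $Q$.

Distinct entries of the matrices $D_jD_{j+1}$ have no monomial in common, and each has four monomials. Consider the ideal generated by row $\alpha$ of $D_u$ and column $\beta$ of $D_i$. It contains the entries in row $\alpha$ of $D_uD_{u+1}$ and those in column $\beta$ of $D_{i-1}D_i$. It contains at most two monomials of any other entry. So an element of $Q$ in this ideal is a combination of the entries just listed. Similarly, an element of $Q$ in the ideal of the row alone is a combination of entries in row $\alpha$ of $D_uD_{u+1}$.

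\emph{The tests $A_i$ and $B_i$.} For $A_i$ and each $\alpha$, there is a constant vector $c$ such that row $\alpha$ of $D_i$ annihilates $\xi-D_{i+1}c$. Then the entries of $\xi-D_{i+1}c$ lie in the span of that row. Comparing colors shows that $c$ is independent of $\alpha$, and comparing two rows gives $\xi=D_{i+1}c$. The test $B_i$ is symmetric.

\emph{The test $C_{m,\zeta}$.} Put $\varepsilon=(-1)^m$ and $u=i-m$, so that $u\neq i$. The entries of $\zeta D_u\xi_i-\varepsilon\xi_{i-1}D_i$ lie in $Q$. Looking at the entry $(\alpha,\beta)$, we find a constant column $c$ and a constant row $c'$ with
\[
\sum_\gamma (D_u)_{\alpha\gamma}\big(\zeta(\xi_i)_{\gamma\beta}-(D_{u+1}c)_\gamma\big)=\sum_\gamma\big(\varepsilon(\xi_{i-1})_{\alpha\gamma}+(c'D_{i-1})_\gamma\big)(D_i)_{\gamma\beta}.
\]
The eight variables $(D_u)_{\alpha\gamma}$ and $(D_i)_{\gamma\beta}$ are distinct, so their linear syzygies are the Koszul ones. Hence there is a constant matrix $e$ such that, for all $\gamma$,
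\begin{align}
\zeta(\xi_i)_{\gamma\beta}&=(D_{u+1}c)_\gamma+(eD_i)_{\gamma\beta},\label{I}\\
\varepsilon(\xi_{i-1})_{\alpha\gamma}&=(D_ue)_{\alpha\gamma}-(c'D_{i-1})_\gamma .\label{II}
\end{align}
Here $c$, $c'$ and $e$ depend on $i,\alpha,\beta$. At first \eqref{I} holds only modulo row $\alpha$ of $D_u$, and \eqref{II} only modulo column $\beta$ of $D_i$. But letting $\alpha$ and $\beta$ vary shows that $\xi_i$ has no part of color $u$, and $\xi_{i-1}$ has no part of color $i$. So both are equalities.

Fix $\alpha$. By \eqref{I} we have $\zeta\xi_i=D_{u+1}g_i+\xi_i'$, where $g_i$ is constant and $\xi'_i$ has color $i$. Suppose that $m=1$, so $u=i-1$. Subtract the equations \eqref{II} for two values of $\beta$. In the result, the term involving $e$ lies in row $\alpha$ of $D_u$ and the term involving $c'$ lies in column $\gamma$. It follows that the two matrices $e$ differ by a scalar matrix. We can absorb these scalars in $g_i$, and so assume that $\xi_i'=g'_iD_i$ with $g_i'$ constant.

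Every $g\in C^{m-1}$ gives a solution $\partial g$, with $(\partial g)_i=\zeta D_{u+1}g_i+\varepsilon g_{i-1}D_i$. Modulo these solutions we may thus assume that each $\xi_i$ has color $i$ and, if $m=1$, that $\xi_i=g_i''D_i$ with $g''_i$ constant.

If $m\neq 1$, then $D_u\xi_i$ and $\xi_{i-1}D_i$ have different multidegrees, so $D_u\xi_i$ has entries in $Q$. By the case $A_u$, the matrix $\xi_i$ has color $u+1\neq i$, and hence it is zero. So all solutions lie in $\partial(C^{m-1})$, which has dimension at most $h$.

If $m=1$, then $D_{i-1}g''_iD_i$ has entries in $Q$, which forces $g''_i$ to be scalar. The solutions $(\lambda_iD_i)_i$ with $\lambda_i\in k$ form a space of dimension $p$. This space contains the image under $\partial$ of the $p$-dimensional space of scalar families in $C^0$. So the space of all solutions has dimension at most $(h-p)+p$.
\end{proof}

\begin{lem}\label{stab}
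For each test and each subspace $0\neq S\subsetneq H$, one has $\dim(K_x\cap S)<\frac12\dim S$ for general $x\in\cX$.
\end{lem}

\begin{proof}
For $A_i$ and $B_i$, the space $K_x$ is a general plane in $k^4$. It meets a subspace of dimension $1,2,3$ in dimension $0,0,1$ respectively.

Consider $C_{m,\zeta}$, and suppose the claim fails for a subspace of dimension $s$. The subspaces $S$ of dimension $s$ with $\dim(K_x\cap S)\geq s/2$ for all $x\in\cX$ form a nonempty, closed, $G$-stable subset of a Grassmannian. By the Borel fixed point theorem, one such $S$ is fixed by the diagonal torus of $G$. As $m\neq 0$, the matrix units in $C^m$ have pairwise distinct weights. So $S=\bigoplus_iS_i$, where $S_i\subseteq\Hom_k(V_i,V_{i-m})$ is spanned by matrix units. Put $s_i=\dim S_i$.

Let $x$ be general, and let $Z_i\subseteq V_i$ be the kernel of $x$, which is also its image. Then $(Z_i,Z_{i-m})$ is a general pair of planes. Consider the following subspaces of $\Hom_k(V_i,V_{i-m})$:
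\[
\mathfrak a_i=\{f: f(Z_i)\subseteq Z_{i-m}\},\quad \mathfrak b_i=\{f:\im f\subseteq Z_{i-m}\},\quad \mathfrak c_i=\{f: f(Z_i)=0\}.
\]
We claim that
\begin{equation}\label{bounds}
\dim(S_i\cap\mathfrak a_i)\leq\tfrac34s_i,\qquad \dim(S_i\cap\mathfrak b_i)\leq\tfrac12s_i,\qquad \dim(S_i\cap\mathfrak b_i\cap\mathfrak c_i)\leq\tfrac14s_i .
\end{equation}
Write each of $V_i$ and $V_{i-m}$ as a direct sum of two planes. This gives four choices for the pair of planes. The four resulting spaces $\mathfrak a_i$ have zero intersection, and the sum of the four spaces $\mathfrak b_i\cap\mathfrak c_i$ is direct. Intersections have minimal dimension for the general pair, so the first and third bounds follow. For the second bound, apply the first paragraph of the proof to each column of $S_i$. This also shows that equality holds only if every column of $S_i$ is zero or full. Likewise $\dim(S_i\cap\mathfrak c_i)\leq s_i/2$, with equality only if every row of $S_i$ is zero or full.

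Let $f\in K_x$. Then $f_i\in\mathfrak a_i$ for all $i$. If $f_{i-1}=0$, then $f_i\in\mathfrak b_i$, and if $f_{i+1}=0$, then $f_i\in\mathfrak c_i$. Filtering $K_x\cap S$ by the successive vanishing of $f_1,\dots,f_p$ gives
\[
\frac s2\leq\dim(S_1\cap\mathfrak a_1)+\sum_{i=2}^{p-1}\dim(S_i\cap\mathfrak b_i)+\dim(S_p\cap\mathfrak b_p\cap\mathfrak c_p)\leq\frac s2+\frac{s_1-s_p}{4}.
\]
We may start at any index, so $s_{i+1}\geq s_i$ for all $i\in\ZZ/p$. Hence all $s_i$ are equal, and equality holds throughout. Therefore every column of every $S_i$ is zero or full. Filtering in the opposite order shows the same for rows. So each $S_i$ is zero or full. As the $s_i$ are equal, $S=0$ or $S=H$, a contradiction.
\end{proof}

We use the following characterization of full noncommutative rank. It follows from \cite{Ki} and \cite{DW}; see also \cite{IQS}.

\begin{chunk}\label{ncrank}
Let $E$ and $E'$ be $k$-vector spaces of the same finite dimension, and let $\cA\subseteq\Hom_k(E,E')$ be a linear subspace. Suppose that $\dim\sum_{\varphi\in\cA}\varphi(U)\geq\dim U$ for every subspace $U\subseteq E$. Then, for some $a\geq 1$, the space $\cA\otimes_k\End_k(k^a)$ contains an isomorphism $E\otimes k^a\to E'\otimes k^a$.
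\end{chunk}

\begin{chunk}\label{block}
Fix one of the variables $\ell$, and set $\cY=\{x\in\cX:\ell(x)=1\}$. This variety is irreducible, being the image of an open subset of $\cX$ under $x\mapsto x/\ell(x)$. Since $K_x$ is unchanged when $x$ is scaled, Lemma \ref{stab} holds for general $x\in\cY$.

A \emph{block} of size $N$ consists of points $y_1,\dots,y_{2N}\in\cY$, not necessarily distinct, and vectors $u_1,\dots,u_{2N}\in k^N$. It is \emph{good} for a test if the map
\[
\Theta\colon\bigoplus_lK_{y_l}\to H\otimes k^N,\qquad(\eta_l)\mapsto\sum_l\eta_l\otimes u_l,
\]
is bijective. It is \emph{stable} if $\sum_l\dim(K_{y_l}\cap S)<N\dim S$ for all subspaces $0\neq S\subsetneq H$. Both properties pass to direct sums of blocks.
\end{chunk}

\begin{lem}\label{blocks}
Each test has a good stable block. Moreover, there is an integer $N_0$ such that every test has a good block of size $N_0$.
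\end{lem}

\begin{proof}
Fix a test. Call $y\in\cY$ \emph{special} for a subspace $0\neq S\subsetneq H$ if $\dim(K_y\cap S)\geq\frac12\dim S$. For each $S$, the special points form a proper closed subset of $\cY$, by Lemma \ref{stab}. The Grassmannians of $H$ have dimension less than $h^2$. Counting dimensions, we see that $h^2$ general points are not all special for the same $S$. Take $n>h^3$ and general points $y_1,\dots,y_{2n}$. For every $S$ as above we get
\[
\sum_l\dim(K_{y_l}\cap S)\leq n(\dim S-1)+h^3<n\dim S .
\]
Let $E=\bigoplus_lK_{y_l}$ and $E'=H\otimes k^n$, and let $\cA$ consist of the maps $(\eta_l)\mapsto\sum_l\eta_l\otimes u_l$ with $u_l\in k^n$. Given $U\subseteq E$, let $S\subseteq H$ be the span of the components of its elements. Then $\sum_{\varphi\in\cA}\varphi(U)=S\otimes k^n$, and $\dim U\leq\sum_l\dim(K_{y_l}\cap S)\leq n\dim S$. So \ref{ncrank} applies. The isomorphism it provides is a good block of size $na$, in which each $y_l$ is repeated $a$ times. This block is stable.

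For fixed $m$, the spaces $K_x$ of the tests $C_{m,\zeta}$ form a vector bundle on $\cY\times k^\times$. So the set of $\zeta$ for which $C_{m,\zeta}$ has a good block of size $N$ is open. These sets grow when $N$ is replaced by a multiple, and they cover $k^\times$. Thus one of them equals $k^\times$. Now take a common multiple over all $m$ and over the tests $A_i$ and $B_i$.
\end{proof}

\begin{chunk}\label{config}
A \emph{configuration} of size $n$ consists of points $x_j\in\cY$ and vectors $w_j\in k^n$, indexed by a set $J$ with $2n+2$ elements, such that:
\begin{enumerate}[(a)]
\item every quadratic form that vanishes at all the $x_j$ lies in $Q$;
\item $\sum_jx_j\otimes w_j=0$ in $\EE\otimes k^n$.
\end{enumerate}
Condition (a) is open, it holds for general points if $n\gg 0$, and it implies that the $x_j$ span $\EE$. So, for $n\gg0$, the configurations of size $n$ form a vector bundle $\cC_n$ over a nonempty open subset of $\cY^J$. In particular $\cC_n$ is irreducible.

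Given a test, consider the map
\[
\Psi\colon\bigoplus_jK_{x_j}\to H\otimes k^n,\qquad(\xi_j)\mapsto\sum_j\xi_j\otimes w_j .
\]
The \emph{defect} of the configuration is $\dim\coker\Psi$. The source of $\Psi$ has dimension $(n+1)h$, so $\dim\ker\Psi$ equals $h$ plus the defect. The configuration \emph{passes} the test if the defect is zero. This is an open condition on the configuration and on $\zeta$.
\end{chunk}

\begin{prop}\label{generic}
There is an integer $n$ such that each test is passed by some configuration of size $n$.
\end{prop}

\begin{proof}
We consider only sizes divisible by the integer $N_0$ of Lemma \ref{blocks}. Fix a test.

\emph{Attaching a block.} Let $(x,w)$ be a configuration of size $n$, and let $(y,u)$ be a good block of size $N$. Since the $x_j$ span $\EE$, we can choose $v_j\in k^N$ with $\sum_jx_j\otimes v_j=-\sum_ly_l\otimes u_l$. The points $x_j,y_l$ and the vectors $(w_j,v_j),(0,u_l)$ form a configuration of size $n+N$. Its map is
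\[
(\xi,\eta)\mapsto\Big(\Psi(\xi),\ \sum_j\xi_j\otimes v_j+\Theta(\eta)\Big).
\]
As $\Theta$ is bijective, the defect is unchanged, and each $\xi\in\ker\Psi$ lifts uniquely to the new kernel.

\emph{The minimal defect is zero.} Let $c$ be the least defect of a configuration, and suppose $c>0$. Call $a\in k^J$ a \emph{dependence} if $\sum_ja_jx_j=0$. To a configuration we associate the subspace
\[
S=\operatorname{span}\Big\{\sum_ja_j\xi_j:\ \xi\in\ker\Psi,\ a\text{ a dependence}\Big\}\subseteq H .
\]
Among all configurations of defect $c$, choose one for which $\dim S$ is maximal.

First, $S\neq 0$. Otherwise every element of $\ker\Psi$ has the form $(\xi(x_j))_j$ for a linear map $\xi\colon\EE\to H$. The quadratic map $x\mapsto\delta(x)\xi(x)$ vanishes at all the $x_j$, and hence on $\cX$ by \ref{config}(a). Lemma \ref{lin} then gives $\dim\ker\Psi\leq h$, whereas this dimension is $h+c$.

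Next, $S\neq H$. Let $a$ be a dependence and let $w'\in k^n$. For each $\lambda\in k$, the vectors $w_j+\lambda a_jw'$ define a configuration with the same points. Its map is $\Psi+\lambda\Psi'$, where $\Psi'(\xi)=(\sum_ja_j\xi_j)\otimes w'$. By the minimality of $c$, none of these maps has larger rank than $\Psi$. This forces $\Psi'(\ker\Psi)\subseteq\im\Psi$. Therefore $S\otimes k^n\subseteq\im\Psi$, and $S\neq H$ because $c>0$.

Now take a good stable block $(y,u)$ whose size $N$ is divisible by $N_0$, and choose vectors $v_j$ as above. Let $a$ be a dependence, $\xi\in\ker\Psi$ and $u'\in k^N$. Attach two copies of the block, using the vectors $v_j$ for one copy and $v_j+a_ju'$ for the other. The lift of $\xi$ has components $\eta$ and $\eta'$ on the two copies, and
\[
\Theta(\eta-\eta')=\Big(\sum_ja_j\xi_j\Big)\otimes u' .
\]
The new configuration has defect $c$. Its associated subspace contains $S$, so it equals $S$ by maximality. Each $y_l$ occurs in both copies, and the difference of the two occurrences is a dependence. Hence $\eta_l-\eta_l'\in S$ for all $l$. Letting $a$, $\xi$ and $u'$ vary, we obtain
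\[
\Theta^{-1}(S\otimes k^N)\subseteq\bigoplus_l(K_{y_l}\cap S).
\]
So $N\dim S\leq\sum_l\dim(K_{y_l}\cap S)$, which contradicts stability. We conclude that $c=0$.

\emph{A common size.} If a test is passed in size $n$, then it is passed in size $n+N_0$, by attaching a good block. For fixed $m$, the sets of $\zeta$ for which $C_{m,\zeta}$ is passed in size $n$ thus form an increasing open cover of $k^\times$. So one of them equals $k^\times$. There are only finitely many $m$ and finitely many tests $A_i$ and $B_i$, and the proposition follows.
\end{proof}

\section{A proof of the main result}

Fix $n$ as in Proposition \ref{generic}. Let $\cC\subseteq\cC_n$ be the set of configurations that pass all the tests $A_i$ and $B_i$. It is a nonempty open subset of an irreducible variety. We call $\zeta\in k^\times$ \emph{regular} for $\gamma\in\cC$ if $\gamma$ passes $C_{m,\zeta}$ for all $m\neq 0$. For each $\zeta$, the configurations for which $\zeta$ is regular form a dense open subset of $\cC$.

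\begin{chunk}\label{order}
For $\gamma=(x,w)\in\cC$, set
\[
W=\Big\{b\in k^J:\sum_jb_jw_j=0\Big\},\qquad P_\gamma=k\oplus Wt\oplus t^2\Lambda^J\subseteq\Lambda^J .
\]
The $w_j$ span $k^n$ because $\gamma$ passes a test, so $\dim W=n+2$. By \ref{config}(b), the space $W$ contains $(\varphi(x_j))_j$ for every linear form $\varphi$ on $\EE$. Taking $\varphi=\ell$ shows that $t\in P_\gamma$. Hence $P_\gamma$ is an order, and the cube of its maximal ideal lies in $tP_\gamma$. The family $d=(tx_j)_j$ has entries in $Wt$. It makes $F_\gamma=P_\gamma\otimes_kV$ a periodic complex over $P_\gamma$.
\end{chunk}

\begin{lem}\label{strand}
For $\gamma\in\cC$, the complex $F_\gamma$ is totally acyclic. If $\zeta$ is regular for $\gamma$, then $\HH^m_\zeta(F_\gamma)=0$ for all $m\neq 0,1$ in $\ZZ/p$.
\end{lem}

\begin{proof}
The differentials of $F_\gamma$, $F_\gamma^*$ and $\End_\zeta(F_\gamma)$ are homogeneous of degree one in $t$. So each of these complexes is a product of strands
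\begin{equation}\label{str}
H^-\to Wt\otimes H\to k^Jt^2\otimes H'\to k^Jt^3\otimes H''\to\cdots,
\end{equation}
where $H^-,H,H',\dots$ are consecutive terms of $V$, of $V^*$, or of $(C^m)_m$. All of them have the same dimension $h$. The strand is exact from the fourth term on, because each $(V,x_j)$ is contractible.

Suppose that $H\to H'$ is a test which $\gamma$ passes. The kernel of the second map in \eqref{str} is
\[
(W\otimes H)\cap\bigoplus_jK_{x_j}=\ker\Psi,
\]
which has dimension $h$. So the image of this map has dimension $(n+2)h-h=(2n+2)h/2$, and this is the dimension of the cycles in the third term. Thus the strand is exact at the third term. If the first map is also injective, then the whole strand is exact.

As the $x_j$ span $\EE$, the first map is injective for $V$ and $V^*$. This proves the first assertion. The first map is also injective for $H^-=C^m$ with $m\neq 0$, since $D_{i-m}f_i$ and $f_{i-1}D_i$ have different colors.

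Let $\zeta$ be regular. By the above, the strands with $H=C^m$ are exact for $m\neq 0,1$. The strand with $H=C^1$ can have cohomology only in its first two terms. The strand with $H=C^0$ can have cohomology only in its second and third terms. In both cases these terms lie in degrees $0$ and $1$.
\end{proof}

\begin{prop}\label{A}
There are an order $A$ with $\fm_A^5\subseteq tA$ and a totally acyclic periodic complex $F$ over $A$, with $d(F)\subseteq\fm_AF$, such that
\[
E^i(F)\neq 0\iff i\equiv-1,0,1\pmod p .
\]
The module $\coker(F_1\to F_0)$ has rank $8p$ at every minimal prime of $A$.
\end{prop}

\begin{proof}
Let $Y\subseteq\cC\times k^\times$ be the set of pairs $(\gamma,\zeta)$ with $\HH_\zeta(F_\gamma)\neq 0$. It is closed, since it is the locus where one of finitely many complexes of vector bundles \eqref{str} fails to be exact at one of its first three terms. By Lemma \ref{eig}(i) it has finite fibers over $\cC$, so $\dim Y\leq\dim\cC$. Consider
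\[
Z=\{(\gamma',\gamma'',\zeta):(\gamma'',\zeta)\in Y\text{ and }\zeta\text{ is not regular for }\gamma'\}.
\]
The fibers of $Z\to Y$ are proper closed subsets of $\cC$, so $\dim Z<2\dim\cC$. Hence the image of $Z$ in $\cC\times\cC$ is not dense. The same holds with $\gamma'$ and $\gamma''$ interchanged. Choose $(\gamma',\gamma'')$ outside both images, and set $F'=F_{\gamma'}$ and $F''=F_{\gamma''}$. Then, for every $\zeta$, either $\zeta$ is regular for both configurations, or one of $\HH_\zeta(F')$ and $\HH_\zeta(F'')$ is zero.

Set $A=P_{\gamma'}\otimes_\Lambda P_{\gamma''}$ and $F=F'\otimes_\Lambda F''$. By \ref{order} we have $\fm_A^5\subseteq tA$. By \ref{kun} and Lemma \ref{strand}, the complex $F$ is totally acyclic, and for every $\zeta$
\[
\HH^m_\zeta(F)=0\quad\text{unless } m\equiv-1,0,1,2\pmod p .
\]
Lemma \ref{eig}(ii) now shows that $E^i(F)=0$ unless $i\equiv-1,0,1 \pmod p$.

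By Lemma \ref{eig}(iv), we have $E^0(F)\neq 0$. The same lemma shows that $\HH^0_1$ and $\HH^1_1$ are nonzero $\Lambda$-modules of finite length for both $F'$ and $F''$. The tensor product and the $\Tor_1$ of two such modules are nonzero. So \ref{kun} gives $\HH^2_1(F)\neq 0$ and $\HH^{-1}_1(F)\neq 0$. Since $E^2(F)=E^{-2}(F)=0$, Lemma \ref{eig}(iii) yields $E^1(F)\neq 0$ and $E^{-1}(F)\neq 0$.

Finally, each $F_i$ has rank $16p$. At a minimal prime of $A$ the complex $F$ is exact and isomorphic to its shift, so each differential has rank $8p$ there.
\end{proof}

It remains to make the ring Gorenstein, and then a domain.

\begin{proof}[A proof of Theorem \ref{main}]
Let $A$ and $F$ be as in Proposition \ref{A}, and set $L=\coker(F_1\to F_0)$.

\emph{A Gorenstein order.} The canonical module $\omega=\Hom_\Lambda(A,\Lambda)$ is torsion-free of rank one. We identify it with an ideal contained in $tA$. Following D'Anna \cite{DA}, set
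\[
B=\{(a,a')\in A\times A:a-a'\in\omega\}.
\]
This is an order, and $B=A\oplus\omega$ as an $A$-module, where $A$ is embedded diagonally and $\omega$ as $\omega\times0$. It is Gorenstein, because $\Hom_A(B,\omega)\cong\omega\oplus A$ is freely generated over $B$ by the map $(a,a')\mapsto a-a'$. From $\omega^2\subseteq t\omega$ and $\fm_A^5\subseteq tA$ we get $\fm_B^6\subseteq tB$.

The complex $F^*$ is contractible over $\Lambda$. So $F\otimes_A\omega\cong\Hom_\Lambda(F^*,\Lambda)$ is exact, and $L\otimes_A\omega\cong\Hom_\Lambda(L^*,\Lambda)$, where $L^*=\Hom_A(L,A)$. It follows that $F\otimes_AB$ is exact, and hence totally acyclic over the Gorenstein ring $B$. The module $N=L\otimes_AB$ is therefore torsion-free. It has rank $8p$ at every minimal prime, and $\Omega^pN\cong N$. Moreover,
\[
\tExt{}^i_B(N,N)\cong E^i(F)\oplus\HH^i\Hom_\Lambda(\widetilde F\otimes_AL^*,\Lambda).
\]
By \ref{tate} and periodicity, $\HH_j(\widetilde F\otimes_AL^*)\cong E^{-j-1}(F)$ for all $j$, and these modules have finite length. The complex $\widetilde F\otimes_AL^*$ consists of free $\Lambda$-modules. So the universal coefficient theorem identifies the second summand above with $\Ext^1_\Lambda(E^{-i}(F),\Lambda)$. Consequently $\tExt{}^i_B(N,N)\neq 0$ exactly when $i\equiv-1,0,1\pmod p$.

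\emph{A domain.} Write $t^c\Lambda^I\subseteq B\subseteq\Lambda^I$ with $c\geq1$. Let $D$ be the semilocalization of $k[s]$ at $|I|$ distinct points, and identify its completion with $\Lambda^I$. Let $R=D\cap B$. This is the preimage of the subalgebra $B/t^c\Lambda^I$ of $\Lambda^I/t^c\Lambda^I$ under the surjection $D\to\Lambda^I/t^c\Lambda^I$. It is the local ring of a singular point of a rational curve with normalization $D$; see \cite[Chapter IV]{Se}. Since $D/R\cong\Lambda^I/B$, its completion is $B$. In particular $R$ is a one-dimensional Gorenstein domain, essentially of finite type over $k$.

As $N$ is torsion-free of constant rank $r=8p$, the $\Lambda^I$-module that it generates inside $N[1/t]$ is free of rank $r$. So we may assume $t^c(\Lambda^I)^r\subseteq N\subseteq(\Lambda^I)^r$. Set $M=N\cap D^r$. Then $D^r/M\cong(\Lambda^I)^r/N$, so $\widehat M\cong N$. Tate cohomology commutes with completion, and hence $M$ has the required vanishing pattern. Finally, $\Omega^pM$ and $M$ have isomorphic completions, so they are isomorphic by \cite[1.15]{LW}.
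\end{proof}

\end{document}
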